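\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tqc}{\mathcal{T}_{qc}}
\newcommand{\TFN}{\mathcal{T}_{FN}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Fenchel-Nielsen and Teichm\"uller metrics]{On the comparison of the
Fenchel-Nielsen and Teichm\"uller metrics for surfaces of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini, Liu, Papadopoulos, Su and Sun proved that if a hyperbolic surface
of infinite type has a pair of pants decomposition by curves of bounded length,
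then Fenchel-Nielsen coordinates define a locally bi-Lipschitz homeomorphism
from its quasiconformal Teichm\"uller space onto $\ell^\infty$. We give a short
proof of this theorem. One inequality comes from writing a twist parameter as
the mean of the logarithms of two cross-ratios. The other comes from affine maps
on the collars and Lipschitz extension outside them. The proof needs neither
Bishop's theorem on pairs of pants nor an analysis of multi-twists along
transverse geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ denotes a connected oriented surface of infinite type, with a
fixed decomposition $\mathcal{P}$ into pairs of pants along simple closed curves
$C_1,C_2,\ldots$. The boundary components of $S$ are among these curves, and a
hole of a pair of pants may be a puncture. A \emph{hyperbolic structure} on $S$
will mean a metric obtained, up to isotopy, by gluing hyperbolic pairs of pants
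according to $\mathcal{P}$, the curves being geodesics and the punctures being
cusps. Such a structure has length parameters $l_i$ and twist parameters $t_i$,
and it is \emph{upper-bounded} if $\sup_i l_i<\infty$.

A base structure $H_0$ determines two reduced Teichm\"uller spaces. The space
$\Tqc(H_0)$ consists of the quasiconformal deformations of $H_0$ and carries the
Teichm\"uller metric. The space $\TFN(H_0)$ is obtained by changing $\log l_i$
and $t_i$ by bounded amounts, and it is isometric to $\ell^\infty$. Our purpose
is to give a simple proof of the comparison theorem of Alessandrini, Liu,
Papadopoulos, Su and Sun \cite[Theorem 8.10]{ALPSS}, in the following form.

\medskip
\noindent{\bf Theorem \ref{th:main}.} {\it Let $H_0$ be upper-bounded, and
choose the origin of the twists so that the sequence $t_i(H_0)$ is bounded. Then
$\Tqc(H_0)=\TFN(H_0)$, and the identity map
\[ j:(\Tqc(H_0),d_{qc})\to(\TFN(H_0),d_{FN}) \]
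is bi-Lipschitz on every ball of either metric. In particular, $j$ is a locally
bi-Lipschitz homeomorphism onto a space isometric to $\ell^\infty$.}
\medskip

Cusps, boundary components and arbitrarily short curves are allowed. The choice
of origin puts no restriction on $H_0$, since one can always arrange
$0\le t_i(H_0)<l_i(H_0)$. It is implicit in \cite{ALPSS}, where the twists are
regarded as an element of $\ell^\infty$, and explicit in \cite{Saric1}. The
statement is false without it (Example \ref{ex:origin}).

The proof in \cite{ALPSS} changes the lengths and the twists separately, passing
through an intermediate surface. For this reason both inequalities depend on
Bishop's construction of quasiconformal maps between pairs of pants
\cite{Bishop}. The twists are then estimated by choosing a closed geodesic across
each $C_i$, bounding the angle of intersection, and following the endpoints of a
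lift under a multi-twist \cite[\S 7]{ALPSS}. Bishop's maps and transverse
geodesics are also the tools of \v{S}ari\'c's later analogues for the length
spectrum metric \cite{Saric1} and for asymptotically conformal maps
\cite{Saric2}.

We replace these steps by two observations. First, $t_i$ is exactly the mean of
two logarithmic cross-ratios, each within $l_i/2$ of $t_i$. The quasi-invariance
of the modulus therefore controls the twists directly, even when the lengths
change. Second, a hexagon with its collars removed is bounded by a Jordan curve
which depends smoothly on the three lengths, \emph{including at length zero}. The
parameters thus range over a compact cube. The natural map between two nearby
curves differs from the identity by a map with small Lipschitz constant, and any
extension with the same property is a quasiconformal map of the required
dilatation. Beyond this we use only textbook facts, stated where they are needed.
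No result of \cite{ALPSS} is assumed. That paper also contains a general
criterion for straightening pair of pants decompositions, which is not our
subject; the case needed here is proved directly in Lemma \ref{lem:straight}.

Several of the ingredients have a history. Moduli of ideal quadrilaterals are
already used in \cite[\S 7]{ALPSS}, and reading the twist from the axes of three
group elements is familiar from complex Fenchel-Nielsen coordinates
\cite{Kour,Tan}. Twisting by a shear in a collar appears in \cite{Wolpert82}.
Treating collars explicitly and their complement by compactness is in the spirit
of Minsky \cite{Minsky}. For comparisons between pairs of pants with a short
boundary and with a cusp, see \cite{BMMS} and \cite[\S 2]{BMP}. The extension
formula is McShane's \cite{McShane}. Bishop's theorem also gives decay estimates
for the dilatation, which we do not need and do not recover.

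Sections \ref{s:hyp} and \ref{s:qc} contain the hyperbolic and the
quasiconformal preliminaries, and Section \ref{s:spaces} defines the two spaces.
We bound $d_{FN}$ by $d_{qc}$ in Section \ref{s:twist}. In Section \ref{s:upper}
we obtain the opposite bound and the theorem. Section \ref{s:ex} concerns the
origin of the twists.

\section{Preliminaries on collars and hexagons}\label{s:hyp}

We recall the collar theorem \cite[Proposition 3.1.8 and \S 4.4]{Buser}. In a
hyperbolic pair of pants, take the open neighborhood of width
$\arsinh(1/\sinh(l/2))$ of each boundary geodesic, $l$ being its length, and the
open horocyclic neighborhood of area $2$ of each cusp. These are embedded,
pairwise disjoint annuli. Those of the first kind have area $l/\sinh(l/2)$.

Fix $N>0$, suppose that all boundary lengths are at most $N$, and set
\[ \delta=\frac{N}{2\sinh(N/2)}. \]
We shall use the smaller, closed neighborhoods of area $\delta$, which we call
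\emph{half-collars}. For a geodesic of length $l$, the width $w$ is given by
$l\sinh w=\delta$. The equidistant curve bounding the half-collar has length and
geodesic curvature
\begin{equation}\label{eq:equidistant}
l\cosh w=\sqrt{\delta^2+l^2},\qquad \tanh w=\frac{\delta}{\sqrt{\delta^2+l^2}}.
\end{equation}
For $l=0$ the right-hand sides give the correct values, $\delta$ and $1$, for the
horocycle bounding the half-collar of a cusp.

The two half-collars along an interior curve $C_i$ form its \emph{collar}. In
Fermi coordinates the metric there is $dr^2+\cosh^2 r\,dx^2$, and the
substitution $y=\arctan(\sinh r)$ turns it into $\cosh^2r\,(dx^2+dy^2)$. So the
collar is conformally the flat cylinder
\begin{equation}\label{eq:cylinder}
(\R/l\Z)\times[-\eta,\eta],\qquad \eta=\eta(l)=\arctan(\delta/l).
\end{equation}
Since $v/(1+v^2)\le\arctan v$ for $v=\delta/l$, we have
\begin{equation}\label{eq:eta}
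\eta(l)\ge\eta(N)>0,\qquad \left|\frac{d\log\eta}{d\log l}\right|\le 1 .
\end{equation}

If all the $l_i$ are at most $N$, a ball of radius less than $\arsinh(\delta/N)$
meets at most two pairs of pants. Hence \emph{an upper-bounded structure is
complete}.

Now consider the pair of pants with boundary lengths
$\lambda=(\lambda_1,\lambda_2,\lambda_3)\in[0,N]^3$, where length zero means a
cusp. Its \emph{seams} are the three simple geodesics that join the holes in
pairs, orthogonally to the boundary. They form the fixed set of a reflection, and
they cut the pair of pants into two right-angled hexagons, with an ideal vertex
for each cusp. Remove the half-collars from one hexagon and call the closure of
what remains the \emph{core} $Q_\lambda$. It is a compact disk with six right
angles. Its sides are alternately segments of seams and halves of the curves
described by \eqref{eq:equidistant}, and all have positive length.

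Place $Q_\lambda$ in the Poincar\'e disk, with its first vertex at $0$ and its
first side leaving in the positive real direction. Let
$\gamma_\lambda:\R/6\Z\to\mathbb{C}$ run through its boundary, covering the
$k$-th side at constant hyperbolic speed during $[k-1,k]$.

\begin{lemma}\label{lem:smooth}
For each $k$, the map $(\lambda,u)\mapsto\gamma_\lambda(u)$ is smooth on the
compact set $[0,N]^3\times[k-1,k]$.
\end{lemma}

\begin{proof}
An arc of constant geodesic curvature depends smoothly on its initial unit
tangent vector, its length and its curvature. In view of \eqref{eq:equidistant},
it remains to check that the lengths of the three geodesic sides are smooth in
$\lambda$.

Suppose first that all $\lambda_j>0$. Let $b$ be the length of the seam between
the first two holes, and $w_1,w_2$ the widths of their half-collars. The hexagon
formula \cite[Theorem 2.4.1]{Buser} reads $\lambda_1\lambda_2\cosh b=E$, where
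\[
E=\Big(\cosh\frac{\lambda_3}{2}+\cosh\frac{\lambda_1}{2}\cosh\frac{\lambda_2}{2}\Big)
\frac{\lambda_1}{\sinh(\lambda_1/2)}\,\frac{\lambda_2}{\sinh(\lambda_2/2)} .
\]
The corresponding side of $Q_\lambda$ therefore has length
\begin{equation}\label{eq:side}
b-w_1-w_2=\log\frac{E+\sqrt{E^2-\lambda_1^2\lambda_2^2}}
{\big(\delta+\sqrt{\delta^2+\lambda_1^2}\big)\big(\delta+\sqrt{\delta^2+\lambda_2^2}\big)} .
\end{equation}
On the closed cube, $E$ is smooth and $E>\lambda_1\lambda_2$. So the right-hand
side is smooth there.

It also gives the length of the side when there are cusps, by continuity. Indeed,
the three lines carrying the seams are at mutual distances $\lambda_j/2$, and
their configuration varies continuously on the closed cube. As $\lambda_j\to0$,
two of them become asymptotic, and the equidistant arc of length
$\frac12\sqrt{\delta^2+\lambda_j^2}$ between them tends to the horocyclic arc of
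length $\delta/2$.
\end{proof}

\section{Moduli and quasiconformal mappings}\label{s:qc}

We write $K(f)$ for the dilatation of $f$, and we use the following classical
facts \cite{Ahlfors,LV}. A $K$-quasiconformal map changes the modulus of a
quadrilateral or of an annulus by a factor of at most $K$, and it sends punctures
to punctures. A $K$-quasiconformal homeomorphism between the interiors of
bordered Riemann surfaces, such as the upper half-plane $\mathbb{H}^2$, extends
to the ideal boundaries, and by reflection to a $K$-quasiconformal map of the
doubles. We have $K(f\circ g)\le K(f)K(g)$ and $K(f^{-1})=K(f)$. The shear
$(x,y)\mapsto(x+Ay,y)$ satisfies
\begin{equation}\label{eq:shear}
\log K=2\arsinh(|A|/2)\le|A| .
\end{equation}
Finally, on a complete hyperbolic surface without boundary, the annular cover
associated with a closed geodesic of length $l$ has modulus $\pi/l$. So if $f$ is
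a quasiconformal map between two such surfaces, the image of this geodesic is
homotopic to a geodesic whose length $l'$ satisfies Wolpert's inequality
\begin{equation}\label{eq:wolpert}
|\log(l'/l)|\le\log K(f).
\end{equation}

\begin{lemma}\label{lem:mu}
There is an odd increasing diffeomorphism $\mu:\R\to\R$ with the following
property. If $F:\mathbb{H}^2\to\mathbb{H}^2$ is a quasiconformal homeomorphism
sending $-p,0,q,\infty$ to $-p',0,q',\infty$, where $p,q,p',q'>0$, then
\[ \big|\mu(\log(p'/q'))-\mu(\log(p/q))\big|\le\log K(F). \]
\end{lemma}

\begin{proof}
Let $\mu(s)$ be the logarithm of the modulus of $\mathbb{H}^2$ with vertices
$-e^s,0,1,\infty$. The inequality is then the quasi-invariance of the modulus.
The Schwarz-Christoffel integral $\int dz/\sqrt{(z+e^s)z(1-z)}$ maps this
quadrilateral onto a rectangle. Its values over $[-e^s,0]$ and $[0,1]$ give
\[
\mu(s)=\log\frac{I(\kappa)}{I(1-\kappa)},\qquad \kappa=\frac{e^s}{1+e^s},\qquad
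I(\kappa)=\int_0^1\frac{du}{\sqrt{u(1-u)(1-\kappa u)}} .
\]
On $[0,1)$ the function $I$ is smooth and positive, with positive derivative, and
it tends to infinity at $1$. So $\mu$ is an odd increasing diffeomorphism.
\end{proof}

\begin{lemma}\label{lem:core}
There is a constant $C_0=C_0(N)$ such that for all $\lambda,\lambda'\in[0,N]^3$
there is an orientation-preserving bi-Lipschitz homeomorphism
$\psi:Q_\lambda\to Q_{\lambda'}$ with
\[ \psi\circ\gamma_\lambda=\gamma_{\lambda'},\qquad
\log K(\psi)\le C_0\|\lambda-\lambda'\|_\infty . \]
\end{lemma}

\begin{proof}
All distances in this proof are Euclidean. We claim that there is $c>0$,
independent of $\lambda$, such that
\begin{equation}\label{eq:chord}
|\gamma_\lambda(u)-\gamma_\lambda(v)|\ge c\operatorname{dist}(u,v)
\qquad(u,v\in\R/6\Z).
\end{equation}
Otherwise the ratio of the two distances tends to $0$ along a convergent sequence
$(\lambda^n,u_n,v_n)\to(\lambda,u,v)$. As $\gamma_\lambda$ is injective, $u=v$.
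The two one-sided derivatives of $\gamma_\lambda$ at $u$ are nonzero, and they
are equal or perpendicular. So both have a positive component along some unit
vector. By Lemma \ref{lem:smooth}, for large $n$ this component of
$\dot\gamma_{\lambda^n}$ has a fixed positive lower bound between $u_n$ and
$v_n$. Integrating gives a contradiction.

By Lemma \ref{lem:smooth}, the mixed derivatives
$\partial_\lambda\partial_u\gamma$ are bounded. Together with \eqref{eq:chord},
this shows that
\[ h=(\gamma_{\lambda'}-\gamma_\lambda)\circ\gamma_\lambda^{-1}:
\partial Q_\lambda\to\mathbb{C} \]
is $L$-Lipschitz, with $L=C'\|\lambda-\lambda'\|_\infty$ and $C'=C'(N)$. Extend
its real part to the plane by the formula
$z\mapsto\min_{\zeta\in\partial Q_\lambda}(\operatorname{Re}h(\zeta)+L|z-\zeta|)$,
and likewise its imaginary part. The extended map $h$ is $2L$-Lipschitz.

Suppose that $L\le1/4$. By the contraction principle, $\psi(z)=z+h(z)$ is a
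homeomorphism of the plane, isotopic to the identity through the maps
$z+\tau h(z)$. It multiplies distances by factors between $1-2L$ and $1+2L$, so
\[ \log K(\psi)\le\log\frac{1+2L}{1-2L}\le 6L . \]
It takes the Jordan curve $\gamma_\lambda$ to $\gamma_{\lambda'}$, and hence
$Q_\lambda$ onto $Q_{\lambda'}$. In general, divide the segment
$[\lambda,\lambda']$ into short pieces and compose the resulting maps. This
proves the lemma with $C_0=6C'$.
\end{proof}

\section{Fenchel-Nielsen coordinates and the two Teichm\"uller spaces}
\label{s:spaces}

We use the usual twist parameters \cite[\S 4.6]{Thurston}. Orient each $C_i$ and
mark two points on it. In each pair of pants, join the holes in pairs by three
disjoint \emph{reference arcs}, ending at marked points or at punctures. The
curves and the arcs cut $S$ into disks.

Let $H$ be a hyperbolic structure with all $l_i\le N$. An isotopy puts it in the
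following \emph{normal position}. The curves $C_i$ are geodesic. The reference
arcs follow the seams outside the collars of the interior curves. In the collar
\eqref{eq:cylinder} of such a curve, they form two straight segments,
\begin{equation}\label{eq:normal}
\text{from }(0,-\eta)\text{ to }(t_i,\eta)\qquad\text{and}\qquad
\text{from }(l_i/2,-\eta)\text{ to }(t_i+l_i/2,\eta),
\end{equation}
passing through the first and the second marked point respectively. The
horizontal displacement $t_i\in\R$, measured in the universal cover of the
collar, is the \emph{twist parameter}. The angle parameter of \cite{ALPSS} is
$\theta_i=2\pi t_i/l_i$. Boundary curves have no twist parameter. Applying Dehn
twists to the reference arcs replaces $t_i$ by $t_i-n_il_i$, with arbitrary
integers $n_i$ that do not depend on $H$.

Two hyperbolic structures are identified if they differ by an isometry homotopic
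to the identity. By gluing, any values of the parameters determine exactly one
structure. We write $l_i',t_i'$ for the parameters of a second structure $H'$.

\begin{definition}
The space $\TFN(H_0)$ consists of the hyperbolic structures at finite distance
from $H_0$ for
\[ d_{FN}(H,H')=\sup_i\max\big(|\log(l_i/l_i')|,\ 2\pi|t_i-t_i'|\big). \]
\end{definition}

The coordinates $\log(l_i/l_i(H_0))$ and $2\pi(t_i-t_i(H_0))$ identify it
isometrically with $\ell^\infty$.

\begin{definition}
The space $\Tqc(H_0)$ consists of the quasiconformal homeomorphisms
$f:H_0\to R$ onto Riemann surfaces (bordered if $S$ is), where $f$ and $f'$ are
identified if $f'\circ f^{-1}$ is homotopic to a conformal map. The distance
$d_{qc}$ between them is the infimum of $\frac12\log K$ over the quasiconformal
maps homotopic to $f'\circ f^{-1}$. Homotopies may move points along the
boundary.
\end{definition}

For two hyperbolic structures on $S$, we define $d_{qc}\in[0,\infty]$ in the same
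way, using maps homotopic to the identity. The next lemma shows that the
coordinates are defined on all of $\Tqc(H_0)$.

\begin{lemma}\label{lem:straight}
If $H_0$ is upper-bounded, then every point of $\Tqc(H_0)$ is represented by an
upper-bounded hyperbolic structure on $S$.
\end{lemma}

\begin{proof}
Let $f:H_0\to R$ be quasiconformal. Give $R$ the Poincar\'e metric of its double
along the boundary, or its own Poincar\'e metric if there is no boundary. This
metric is complete, the boundary is geodesic, and $f$ sends cusps to cusps.

On a complete hyperbolic surface bounded by closed geodesics, an interior simple
closed curve that is not homotopic to a point, a cusp or a boundary component can
be moved to a geodesic by an ambient isotopy with compact support in the interior
\cite[\S 1.6 and Appendix]{Buser}. Apply this to the images of the interior
curves $C_i$ in turn, each time within the relevant component of $R$ cut along
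the geodesics already obtained. Once the boundary curves of a pair of pants have
been treated, the map on that pair of pants never changes again. In the limit we
get an open embedding $g:S\to R$, homotopic to $f$, which takes every $C_i$ to a
geodesic.

The metric pulled back by $g$ is a hyperbolic structure. It is upper-bounded, by
\eqref{eq:wolpert} applied to the doubles, and so it is complete. A local
isometry from a complete surface to a connected one, taking boundary to boundary,
is a covering. Hence $g$ is onto.
\end{proof}

The metric used in this proof is the intrinsic metric of $R$, which is the one
that defines the map $j$ in \cite{ALPSS}.

\section{Twist parameters and cross-ratios}\label{s:twist}

Fix an interior curve $C_i$, with its first marked point as base point. Two
reference arcs leave this point, one to the left and one to the right. Following
such an arc, going around the hole at its other end and coming back, we get
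elements $a_L$ and $a_R$ of $\pi_1(S)$. They do not depend on any metric.

Let $H$ be upper-bounded. Uniformize $H$, or its double if there is boundary, by
$\mathbb{H}^2$, in such a way that the loop $C_i$ acts as $z\mapsto e^{l_i}z$.
Denote the fixed points of $a_L$ by $-p_2\le-p_1<0$ and those of $a_R$ by
$0<q_1\le q_2$. Equality occurs when the hole is a cusp. Set
\[ s_k=\log(p_k/q_k),\qquad k=1,2. \]

\begin{lemma}\label{lem:twist}
We have $t_i=\frac12(s_1+s_2)$, and $|s_k-t_i|\le l_i/2$ for $k=1,2$.
\end{lemma}

\begin{proof}
Inversion in the circle $|z|=\sqrt{p_1p_2}$ exchanges $-p_1$ and $-p_2$. This
circle is therefore orthogonal to the imaginary axis and to the axis of $a_L$; in
the case of a cusp, it ends at the fixed point of $a_L$. So it carries the lift
of the seam followed by the left reference arc. Likewise, the right seam lies on
$|z|=\sqrt{q_1q_2}$. The collar coordinates are $x=\log|z|+\mathrm{const}$ and
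$y=\arg z-\pi/2$. Hence
\[ t_i=\log\sqrt{p_1p_2}-\log\sqrt{q_1q_2}=\tfrac12(s_1+s_2). \]

If $a_L$ has an axis, this axis covers a simple geodesic, so it does not cross
its image under $z\mapsto e^{l_i}z$. Thus in all cases
$0\le\log(p_2/p_1)\le l_i$. The same holds for $\log(q_2/q_1)$. Subtracting, we
get $|s_2-s_1|\le l_i$.
\end{proof}

Let $f:H\to H'$ be a quasiconformal map between upper-bounded structures,
homotopic to the identity. After doubling if necessary, it has a lift $F$ to
$\mathbb{H}^2$ that conjugates the two actions of $\pi_1(S)$. Then $F$ fixes $0$
and $\infty$, is increasing on $\R$, and takes the fixed points of $a_L$ and
$a_R$ for $H$ to those for $H'$. By Lemma \ref{lem:mu},
\begin{equation}\label{eq:s}
|\mu(s_k')-\mu(s_k)|\le\log K(f),\qquad k=1,2.
\end{equation}

Let $\B_N$ be the set of hyperbolic structures with $l_i\le N$ and $|t_i|\le N$
for all $i$.

\begin{proposition}\label{prop:lower}
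There is a constant $C=C(N)$ such that $d_{FN}\le C\,d_{qc}$ on $\B_N$.
\end{proposition}

\begin{proof}
Let $H,H'\in\B_N$, and let $f$ be as above. By Lemma \ref{lem:twist}, the numbers
$s_k$ and $s_k'$ lie in $[-2N,2N]$. Let $m>0$ be the minimum of $d\mu/ds$ on this
interval. By \eqref{eq:s},
\[ |t_i-t_i'|\le\max_k|s_k-s_k'|\le\frac1m\log K(f). \]
The lengths are controlled by \eqref{eq:wolpert}, applied to the doubles. Now
take the supremum over $i$ and the infimum over $f$.
\end{proof}

\section{Comparison of the metrics in the upper-bounded case}\label{s:upper}

\begin{proposition}\label{prop:upper}
There is a constant $C=C(N)$ such that $d_{qc}\le C\,d_{FN}$ on $\B_N$.
\end{proposition}

\begin{proof}
Let $H,H'\in\B_N$ be in normal position, with $d=d_{FN}(H,H')<\infty$. We define
a map $\phi:H\to H'$ piece by piece.

\emph{Cores.} In each pair of pants, use Lemma \ref{lem:core} on one core, and
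the mirror image of this map on the other. The two maps agree along the seams.
Since $|l_i-l_i'|\le N|\log(l_i/l_i')|$, they satisfy $\log K\le C_0Nd$. On the
curve bounding each half-collar, they multiply arc length by a constant and
respect the points where the seams cross it.

\emph{Collars.} Consider an interior curve and drop the index $i$. Put
$\rho=l'/l$, $\eta=\eta(l)$ and $\eta'=\eta(l')$. In the coordinates of
\eqref{eq:normal}, set
\[ \phi(x,y)=\Big(\rho x+(t'-\rho t)\frac{y+\eta}{2\eta},\ \frac{\eta'}{\eta}\,y\Big). \]
This affine map takes the two segments \eqref{eq:normal} for $H$ to those for
$H'$. It has constant speed on both boundary circles, so it agrees there with the
maps of the cores. Its inverse is given by the same formula with $H$ and $H'$
exchanged, so in estimating the dilatation we may assume $\rho\le1$. Then
\[ |t'-\rho t|\le|t'-t|+N(1-\rho)\le(1+N)d . \]
The linear part of $\phi$ is the diagonal map with entries $\rho$ and
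$\eta'/\eta$, followed by the shear with $A=(t'-\rho t)/(2\eta')$. By
\eqref{eq:eta} and \eqref{eq:shear},
\[ \log K\le|\log\rho|+\Big|\log\frac{\eta'}{\eta}\Big|+|A|
\le\Big(2+\frac{1+N}{2\eta(N)}\Big)d . \]

\emph{Boundary curves and cusps.} On the half-collar of a boundary curve of $S$,
use $(x,y)\mapsto(\rho x,\eta'y/\eta)$, with $x=0$ on corresponding seams. Here
$\log K\le2d$. On the half-collar of a cusp, use the isometry that matches the
seams.

The pieces form a locally finite family, and the maps fit together into a locally
bi-Lipschitz homeomorphism $\phi$. The curves along which they meet have measure
zero, so $\log K(\phi)$ is at most the largest of the bounds above. Finally,
$\phi$ preserves each vertex, edge and disk of the decomposition of $S$ by the
curves $C_i$ and the reference arcs. By Alexander's trick it is isotopic to the
identity.
\end{proof}

\begin{theorem}\label{th:main}
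Let $H_0$ be upper-bounded, and choose the origin of the twists so that the
sequence $t_i(H_0)$ is bounded. Then $\Tqc(H_0)=\TFN(H_0)$, and the identity map
\[ j:(\Tqc(H_0),d_{qc})\to(\TFN(H_0),d_{FN}) \]
is bi-Lipschitz on every ball of either metric. In particular, $j$ is a locally
bi-Lipschitz homeomorphism onto a space isometric to $\ell^\infty$.
\end{theorem}

\begin{proof}
Choose $M$ with $H_0\in\B_M$. We check that in either space, the ball of radius
$r$ about $H_0$ lies in $\B_N$ for some $N=N(M,r)$.

If $d_{FN}(H_0,H)<r$, then $l_i(H)\le Me^r$ and $|t_i(H)|\le M+r$.

A point of $\Tqc(H_0)$ at distance less than $r$ from $H_0$ is represented by an
upper-bounded structure $H$, by Lemma \ref{lem:straight}. By \eqref{eq:wolpert},
$l_i(H)\le Me^{2r}$. Lemma \ref{lem:twist} gives $|s_k(H_0)|\le2M$, and then
\eqref{eq:s} gives
\[ |t_i(H)|\le\max_k|s_k(H)|\le\mu^{-1}\big(\mu(2M)+2r\big). \]

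By Propositions \ref{prop:lower} and \ref{prop:upper}, on $\B_N$ each of the two
distances is at most a constant multiple of the other. Hence the two spaces have
the same points, and $j$ is bi-Lipschitz on each of these balls.
\end{proof}

\section{A counter-example}\label{s:ex}

We end by showing that the choice of origin in Theorem \ref{th:main} is
necessary, for every upper-bounded base structure.

\begin{example}\label{ex:origin}
Let $H_0$ be upper-bounded, with parameters $(l_i,t_i)$, and suppose that the
reference arcs are such that $\sup_i|t_i|=\infty$. Let $H$ have parameters
$(2l_i,2t_i)$. Then $d_{FN}(H_0,H)=\infty$.

Choose integers $n_i$ with $0\le t_i-n_il_i<l_i$, and twist the reference arcs
accordingly. The new twist parameters of $H_0$ and $H$ are $t_i-n_il_i$ and
$2(t_i-n_il_i)$, and both sequences are bounded. By Proposition
\ref{prop:upper}, $d_{qc}(H_0,H)<\infty$. Thus, for the original reference arcs,
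$H$ belongs to $\Tqc(H_0)$ and not to $\TFN(H_0)$.
\end{example}

\end{document}
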